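\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\begin{document}

\title{Boundary stabilization of quasilinear Maxwell equations in arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasilinear Maxwell equations; Silver--M\"uller boundary condition; convex domains; edges and corners; global existence; exponential stability}
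\subjclass[2020]{35Q61, 35L60, 35L50, 35B40, 35B65}

\begin{abstract}
We study the quasilinear anisotropic Maxwell system with an absorbing boundary condition of Silver--M\"uller type in domains with edges and corners. In every bounded convex domain of $\R^3$, and under the usual multiplier condition on the material, small compatible data generate unique global solutions which decay exponentially in the maximum norm. No regularity of the boundary is assumed. The result extends to strictly star-shaped Lipschitz domains with a uniform exterior ball condition, and it fails at a reentrant edge. The proof rests on a new estimate for the stationary impedance problem in a Banach algebra of bounded functions. To obtain it, we approximate a convex surface by a wedge at each scale. Up to summable terms, the error is bounded by the Gauss curvature, and the same curvature damps the field.
\end{abstract}

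\maketitle

\section{Introduction}

This paper removes the smoothness of the boundary from the stabilization theory of quasilinear Maxwell equations. We show that an absorbing wall drives small electromagnetic fields to rest in every convex cavity, whatever its edges and vertices.

Let $\Omega\subset\R^3$ be a bounded domain with boundary $\Gamma$ and outer unit normal $\nu$. In a medium with field-dependent permittivity $\ep$ and permeability $\mu$, the electric and magnetic fields obey
\begin{equation}\label{max}
\begin{aligned}
\partial_t(\ep(x,E)E)&=\curl H,&\quad \partial_t(\mu(x,H)H)&=-\curl E&\quad&\text{in }\Omega,\\
\div(\ep(x,E)E)&=0,&\div(\mu(x,H)H)&=0&&\text{in }\Omega,\\
H\times\nu&=\lambda E_\tau&&&&\text{on }\Gamma,
\end{aligned}
\end{equation}
where $E_\tau=\nu\times(E\times\nu)$ and $\lambda>0$. The last line is the Silver--M\"uller, or impedance, condition. It describes a lossy wall, and it also serves to truncate computational domains. In both roles it is commonly imposed on boxes, cylinders and polyhedra.

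On smooth domains, Schnaubelt and Spitz \cite{SS} proved local well-posedness in the Sobolev space $\cH^3$. Pokojovy and Schnaubelt \cite{PS} obtained global existence and exponential decay for small data in strictly star-shaped $C^5$-domains, and their paper is our starting point. Nutt and Schnaubelt \cite{NS} admitted a state-dependent $\lambda$, and interior damping is treated in \cite{LPS}. Yang \cite{Ya} recently studied general quasilinear systems with a smooth noncharacteristic boundary. The results on quasilinear hyperbolic problems at corners that we know concern special geometries, such as right angles, where the solution can be extended across the boundary; see \cite{FXX} and the references therein. We are not aware of an existence theorem for \eqref{max} in general convex polyhedra, even locally in time.

The linear theory reaches further. The impedance problem satisfies bounds uniform in the frequency in star-shaped Lipschitz domains \cite{CMS}. Its solutions belong to $\cH^1$ in convex polyhedra \cite{NT}. For a perfect conductor, $\cH^1$-regularity holds in all convex domains; see \cite{FP} and the history given there. None of these estimates bounds the coefficients of a quasilinear system. The $\cH^3$-theory cannot be carried over either. At distance $r$ from an edge of opening $\omega$, the fields contain terms of size $r^{\pi/\omega-1}$ (cf.\ \cite{CD,NT}), and these have unbounded gradients as soon as $\omega\in(\pi/2,\pi)$.

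Our main result, Theorem~\ref{main}, gives global existence, uniqueness and exponential decay in a class of domains containing all bounded convex ones and all strictly star-shaped $C^{1,1}$-domains. By Proposition~\ref{sharp}, its conclusion holds in a strictly star-shaped polyhedron, filled with a homogeneous isotropic medium, if and only if the polyhedron is convex.

We differentiate the system in time only and recover the fields from a stationary problem, in the tradition of \cite{DH,PS}. This requires a Banach algebra of bounded functions on which the stationary problem is well posed. The space $L^\infty$ is not preserved by singular integrals, and H\"older estimates are not available in general convex domains. We use the functions whose mean oscillations are summable over the dyadic scales at each point, with a bound independent of the point. Theorem~\ref{reg} shows that this algebra has the required property. In particular it yields an $L^\infty$-bound for the impedance problem in convex domains, which appears to be new even for $\ep=\mu=\lambda=1$.

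As in \cite{CDN} and \cite[Section~5]{PS}, the stationary problem splits into an elliptic equation on $\Gamma$ and a Dirichlet problem in $\Omega$. The difficulty is to pass from the first to the second. Lipschitz boundary values need not have a Lipschitz harmonic extension, and the metric of $\Gamma$ may jump on a dense set. Three facts resolve this. First, at each scale a convex surface is close to a wedge, with an error controlled by its Gauss curvature and a summable sequence. Second, suitable linear functions on $\R^3$ are harmonic on the surface up to this error. Third, the Gauss curvature makes gradients of harmonic functions decay towards small scales, which renders the total error finite. For the Dirichlet problem we use the analogous decay found by Apushkinskaya and Nazarov \cite{AN}; see also \cite{LW}. Our iterations are of Campanato type, as in the theory of Dini mean oscillation \cite{DK}.

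There is one more obstacle. The coefficients $\ep(x,E)$ and $\mu(x,H)$ need not be Lipschitz in $x$, so that the multiplier of \cite{El,PS} applies only to the linearization at zero. We therefore combine decay of a weak norm with boundedness of a strong one, in the manner of \cite{KP}.

Section~\ref{s2} states the results, and Section~\ref{s3} treats the linearized system. In Section~\ref{s4} we deduce Theorem~\ref{main} from Theorem~\ref{reg}. Section~\ref{s5} contains the analysis on convex sets, from which Theorem~\ref{reg} is derived in Section~\ref{s6}.

\section{Setting and Main Results}\label{s2}

We write $u=(E,H)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. The operators $\div$ and $\curl$ act on the two halves of $u$ separately. The notation $a\ls b$ means $a\le Cb$ with a constant depending only on the domain and the material.

\smallskip
\noindent\textbf{(H1)} The bounded domain $\Omega$ is star-shaped with respect to a ball $B(x_0,\eta)$. There are $r_*,\Lambda>0$ and $\Lambda_0\ge0$ such that each point of $\Gamma$ is the origin of Cartesian coordinates $y=(y',y_3)$ in which
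\[
\Omega\cap B(0,r_*)=\{y_3>h(y')-\Lambda_0|y'|^2\}\cap B(0,r_*)
\]
for a convex, $\Lambda$-Lipschitz function $h\colon\R^2\to\R$ with $h(0)=0$.
\smallskip

Every bounded convex domain satisfies (H1). For Lipschitz domains, the second requirement follows from a uniform exterior ball condition \cite[Section~2.1]{FP}. The first one implies that $\Gamma$ is a bi-Lipschitz sphere and that $m\cdot\nu\ge\eta$ for $m(x)=x-x_0$.

Set $\cD(x,u)=(\ep(x,E)E,\mu(x,H)H)$, $M=\partial_u\cD$, and $M_0=M(\cdot,0)=\operatorname{diag}(\ep_0,\mu_0)$. We usually omit $x$.

\smallskip
\noindent\textbf{(H2)} The derivatives $\partial_u^k\cD$ are continuous on $\overline\Omega\times\R^6$ for $k\le4$ and Lipschitz on bounded sets for $k\le2$. The matrix $M$ is symmetric and $M_0\ge\eta$. The function $\lambda\colon\Gamma\to[\eta,\infty)$ is Lipschitz.

\noindent\textbf{(H3)} $M_0+(m\cdot\nabla)M_0\ge\eta M_0$ almost everywhere.
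\smallskip

Condition (H3) is the multiplier condition of \cite{PS}. It holds whenever $\ep_0$ and $\mu_0$ are constant matrices. The standard example is the Kerr law $\ep=\ep_0+\chi^{(3)}(x)|E|^2$, $\mu=\mu_0$, with a Lipschitz function $\chi^{(3)}$.

The Maxwell operator is $Lu=(\curl H,-\curl E)$ with
\[
\dom L=\{u\in L^2:\ \curl u\in L^2,\ E_\tau\in L^2(\Gamma),\ H\times\nu=\lambda E_\tau\}.
\]
A \emph{solution} on $[0,T]$ is a function $u\in C^1([0,T],L^2)\cap C([0,T],\dom L)$ with $u,\partial_tu\in L^\infty((0,T)\times\Omega)$ such that $\partial_t\cD(u)=Lu$ and $\div\cD(u)=0$. We call $u_0\in\dom L\cap L^\infty$ \emph{admissible} if $\div\cD(u_0)=0$ and if there are $u_1\in\dom L\cap L^\infty$ and $u_2\in\dom L$ with
\begin{equation}\label{comp}
M(u_0)u_1=Lu_0,\qquad M(u_0)u_2+\partial_u^2\cD(u_0)[u_1,u_1]=Lu_1.
\end{equation}
Its \emph{size} is $\delta=\|u_0\|_\infty+\|u_1\|_\infty+\|u_2\|_2+\|Lu_2\|_2$. If the material is as smooth as in \cite{PS}, then all small $\cH^3$-data satisfying the solenoidality and compatibility conditions of that paper are admissible, and $\delta\ls\|u_0\|_{\cH^3}$.

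\begin{thm}\label{main}
Assume \textup{(H1)--(H3)}. There are $\delta_0,C,\sigma>0$ such that for every admissible $u_0$ of size $\delta\le\delta_0$ the system \eqref{max} has a global solution with $u(0)=u_0$, which is unique on each interval $[0,T]$. It satisfies $\|\partial_t^3u\|_{L^\infty(\R_+,L^2)}\le C\delta$ and
\[
\|u(t)\|_\infty+\|\partial_tu(t)\|_\infty+\|\curl u(t)\|_\infty+\|\partial_t^2u(t)\|_2\le C\delta e^{-\sigma t}\qquad\text{for all }t\ge0.
\]
Two such solutions obey $\sup_t\|u(t)-\tilde u(t)\|_2\le C\|u_0-\tilde u_0\|_2$.
\end{thm}

\begin{rem}
On $C^5$-domains and for smooth materials, \cite{PS} also allows a matrix-valued $\lambda$ and gives decay of $\partial_t^3u$. We claim neither of these here.
\end{rem}

The classical edge singularities show that the convexity requirement in (H1) cannot be dropped.

\begin{prop}\label{sharp}
Let $\Omega$ be bounded and star-shaped with respect to a ball, and let it coincide near some boundary point with a wedge of opening $\omega\in(\pi,2\pi)$. Assume \textup{(H2)} with $\cD$ smooth and independent of $x$, and $M_0=I$. Then the conclusion of Theorem~\ref{main} is false, even for data in $C_c^\infty(\Omega)$.
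\end{prop}

We now introduce the algebra. Let $r_j=2^{-j}$. For $x\in\overline\Omega$ put
\[
\langle f\rangle_{x,r}=\Big(r^{-3}\int_{\Omega\cap B(x,r)}|f|^{4/3}\Big)^{3/4},\qquad
\osc(f;x,r)=\inf_c\,\langle f-c\rangle_{x,r},\qquad [f]_x=\sum_{j\ge0}\osc(f;x,r_j).
\]
The space $\cA$ consists of all $f$ with
\[
\|f\|_\cA=\|f\|_{4/3}+\sup\nolimits_{x\in\overline\Omega}\,[f]_x<\infty.
\]
(An exponent below $3/2$ is needed in Lemma~\ref{dual}.) The means of $f$ over $\Omega\cap B(x,r_j)$ and $\Omega\cap B(x,r_{j+1})$ differ by at most $C\osc(f;x,r_j)$. Hence these means converge to a value $f^*(x)$ at every $x\in\overline\Omega$, we have $\langle f-f^*(x)\rangle_{x,r}\to0$ as $r\to0$, and $\|f\|_\infty\ls\|f\|_\cA$. The norm is lower semicontinuous under convergence in $L^2$. The space $\cA$ is complete and contains the H\"older functions. Finally, the oscillation of a Lipschitz function of $(x,f,g)$ is bounded by $r$, $\osc f$ and $\osc g$, multiplied by the respective Lipschitz constants. Thus
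\begin{equation}\label{alg}
\|fg\|_\cA\ls\|f\|_\cA\|g\|_\cA,\qquad \|M(u)-M_0\|_\cA\ls\|u\|_\cA\quad\text{if }\|u\|_\cA\le1.
\end{equation}

\begin{thm}[Regularity of stationary fields]\label{reg}
Assume \textup{(H1)} and \textup{(H2)}. For $f,F\in L^2$ with $\div f=0$ there is exactly one $u=S(f,F)\in\dom L$ such that
\[
Lu=f,\qquad\div(M_0u+F)=0.
\]
There are exponents $3<q<p$ for which
\begin{align}
\|u\|_r&\ls\|f\|_2+\|F\|_r,\qquad r\in\{2,p\},\label{Lp}\\
\|u\|_\cA&\ls\|f\|_q+\|F\|_\cA.\label{A}
\end{align}
\end{thm}

The proof is given in Section~\ref{s6}. From the next two sections it uses only Lemma~\ref{diss}.

\section{Energy and Observability Estimates for the Linearized System}\label{s3}

\begin{lem}[Dissipativity]\label{diss}
Let $\Omega$ be bounded and star-shaped with respect to a ball. Then $L$ is m-dissipative in $L^2$, $(Lu,u)=-\int_\Gamma\lambda|E_\tau|^2$, and $\ker L=\nabla\cH^1_0\times\nabla\cH^1_0$.
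\end{lem}

\begin{proof}
Smooth fields are dense in $\{E\in L^2:\curl E\in L^2,\ E_\tau\in L^2(\Gamma)\}$ by \cite[Theorem~3.54]{Mo}, so Green's formula gives the identity. The Lax--Milgram lemma for the form $\int_\Omega(|\curl E|^2+|E|^2)+\int_\Gamma\lambda|E_\tau|^2$ shows that $I-L$ is onto. If $Lu=0$, then $E$ and $H$ are gradients, and their tangential traces vanish by the identity. Their potentials are therefore constant on the connected set $\Gamma$. The converse inclusion is clear.
\end{proof}

Let $M(t,x)$ be bounded, symmetric and uniformly positive, with $\int_0^T\|\partial_tM\|_\infty\,dt\le1$. Suppose that $z\in C^1([0,T],L^2)\cap C([0,T],\dom L)$ solves $M\partial_tz=Lz+g$. Differentiating $(Mz,z)$, we obtain
\begin{equation}\label{en}
\|z(t)\|_2\ls\|z(0)\|_2+\int_0^t\|g\|_2\,ds,
\end{equation}
uniformly in $T$.

The operator $A=M_0^{-1}L$ generates a contraction semigroup for the scalar product $(M_0\,\cdot,\cdot)$. The orthogonal complement of its kernel is the invariant space $X=\{z\in L^2:\div(M_0z)=0\}$, which contains the range of $A$. Let $P$ be the orthogonal projection onto $X$. The next result follows from the multiplier of \cite{El,PS}; compare \cite{CMS} for its time-harmonic form. We give the proof because of the rough boundary.

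\begin{prop}\label{lin}
Under \textup{(H1)--(H3)} there is $\gamma>0$ with $\|e^{tA}z\|_2\ls e^{-3\gamma t}\|z\|_2$ for all $z\in X$.
\end{prop}

\begin{proof}
1) Let $V\in\cA$. We integrate the relation $\langle V-V^*(x)\rangle_{x,r}\to0$ over a piece $y_3=\tilde h(y')$ of $\Gamma$. Dominated convergence and the continuity of translations in $L^1$ give
\[
\frac1r\int_0^r\!\!\int|V(y',\tilde h(y')+s)-V^*(y',\tilde h(y'))|\,dy'\,ds\to0 .
\]
Using a partition of unity and the cut-offs $\min\{1,(y_3-\tilde h)/r\}$, we infer that $\int_\Omega\div V=\int_\Gamma V^*\cdot\nu$ whenever $\div V\in L^1$. In particular, a field $E\in\cA$ with $\curl E\in L^2$ has the tangential trace $E^*_\tau$.

2) By density we may take $z\in X\cap\dom A^2$. Put $u(t)=e^{tA}z$. Estimate \eqref{Lp} shows that $Au(t)\in L^p$, and then $u(t)\in\cA$ by \eqref{A}. Moreover $u(t)\in\cH^1_{\rm loc}$, since $M_0$ is Lipschitz. From $\div(\ep_0E)=0$ we get
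\[
m\cdot(\curl E\times\ep_0E)=\div V+\tfrac12(\ep_0+(m\cdot\nabla)\ep_0)E\cdot E,\qquad V=(m\cdot E)\ep_0E-\tfrac12(\ep_0E\cdot E)m .
\]
On $\Gamma$ we have
\[
V^*\cdot\nu=\tfrac12(m\cdot\nu)(\ep_0\nu\cdot\nu)(E^*\cdot\nu)^2+O(|E_\tau||E^*|)\ge-C|E_\tau|^2 .
\]
The same holds for $H$, and $|H_\tau|=\lambda|E_\tau|$. With $e(t)=(M_0u(t),u(t))$, Step 1) and (H3) yield
\[
\frac d{dt}\int_\Omega m\cdot(\ep_0E\times\mu_0H)\ge\frac\eta2e(t)-C\int_\Gamma|E_\tau|^2 .
\]
Since $e'=-2\int_\Gamma\lambda|E_\tau|^2$, it follows that $Te(T)\le\int_0^Te\,dt\ls e(0)$ for all $T$. The semigroup property now gives exponential decay.
\end{proof}

\section{Uniform Decay Estimate and Proof of Theorem \ref{main}}\label{s4}

We first perturb Theorem~\ref{reg}. Let $M$ be a matrix field with $\|M-M_0\|_\cA$ small, and let $u\in\dom L$ satisfy $\div(Mu+F)=0$. Then
\begin{equation}\label{pert}
\|u\|_p\ls\|Lu\|_2+\|F\|_p,\qquad\|u\|_\cA\ls\|Lu\|_q+\|F\|_\cA .
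\end{equation}
Indeed, $u$ is the unique fixed point in $L^2$ of $z\mapsto S(Lu,F+(M-M_0)z)$. This map is also a contraction in $L^p$ or in $\cA$ whenever the corresponding right-hand side is finite.

Admissible data of small size satisfy
\begin{equation}\label{data}
\|u_0\|_\cA+\|u_1\|_\cA\ls\delta .
\end{equation}
To see this, put $N(z)=\cD(z)-M_0z$, so that $\|N(z)\|_\cA\ls\|z\|_\cA^2$ for small $z$ by \eqref{alg}. The map $z\mapsto S(Lu_0,N(z))$ fixes $u_0$, and it is an $L^2$-contraction on functions which are small in $L^\infty$. It preserves a ball $\{\|z\|_\cA\le C\delta\}$, which is closed in $L^2$. Hence $u_0$ lies in this ball. Both right-hand sides in \eqref{comp} are divergence free. So \eqref{pert} gives $\|u_2\|_p\ls\delta$, hence $\|Lu_1\|_q\ls\delta$, and then $\|u_1\|_\cA\ls\delta$.

Define $\vartheta\in(0,1)$ by $\frac1q=\frac\vartheta2+\frac{1-\vartheta}p$, put $\sigma=\vartheta\gamma$, and set
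\[
\tn v=\|v\|_{W^{3,\infty}(\R_+,L^2)}+\sup_{t\ge0}\big(e^{\gamma t}\|v(t)\|_\cA+e^{\sigma t}\|\partial_tv(t)\|_\cA+e^{\gamma t}\|\partial_t^2v(t)\|_2\big).
\]

\begin{prop}[Uniform decay estimate]\label{apriori}
There is $R_0>0$ with the following property. Let $u_0$ be admissible with small size $\delta$. Let $v\in C^\infty([0,\infty),L^\infty)$ satisfy $v(0)=u_0$, $\partial_tv(0)=u_1$ and $R:=\tn v\le R_0$. Then the problem
\begin{equation}\label{linv}
M(v)\partial_tu=Lu,\qquad u(0)=u_0,
\end{equation}
has a solution which tends to some $u_\infty\in\ker L$, and $\tn{u-u_\infty}+\|u_\infty\|_\cA\ls\delta$.
\end{prop}

\begin{proof}
We write $M=M(v)$ and denote time derivatives by primes.

\emph{1) Construction.} We have $M\in C^3([0,\infty),L^\infty)$. Kato's theory for generators with constant domain \cite[Sections~5.4 and 5.5]{Pa} provides a solution $w\in C^1(L^2)\cap C(\dom L)$ of
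\[
(Mw)'=Lw,\qquad w(0)=u_1 .
\]
By \eqref{comp}, $w'(0)=u_2\in\dom L$. The same theory solves $(Mz)'=Lz-M'z-M''w$ with $z(0)=u_2$. The function $\tilde w=u_1+\int_0^tz$ satisfies $(M\tilde w)'=L\tilde w+\int_0^tM''(\tilde w-w)$. Hence $\tilde w=w$ by \eqref{en} and Gronwall's lemma, and $w\in C^2(L^2)\cap C^1(\dom L)$. The function $u=u_0+\int_0^tw$ satisfies $Lu=Mw$, which is \eqref{linv}. In particular,
\[
\div(Mw)=0,\qquad\div(Mw'+M'w)=0.
\]
For $T\ge1$ put $Z=\sup_{t\le T}\big(e^{2\gamma t}\|w\|_2+\|w''\|_2\big)$. Note that $\|M'\|_\infty\ls Re^{-\sigma t}$ and $\|M''\|_2+\|M'''\|_2\ls R$.

\emph{2) Stationary estimates.} Taylor's formula on an interval of length $e^{-\gamma t}$ gives $\|w'(t)\|_2\ls Ze^{-\gamma t}$. From \eqref{pert} we obtain, in this order,
\begin{align*}
\|w\|_p&\ls\|Mw'+M'w\|_2\ls Ze^{-\gamma t},\\
\|w'\|_p&\ls\|Mw''+2M'w'+M''w\|_2+\|M'w\|_p\ls Z+R\|w\|_\infty,\\
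\|w\|_\cA&\ls\|w'\|_q+\|w\|_q .
\end{align*}
All left-hand sides are finite, because $M''(t)\in L^\infty$. For small $R_0$ we conclude that $\|w'\|_p\ls Z$. By interpolation $\|w'\|_q\ls Ze^{-\sigma t}$, and therefore $\|w\|_\cA\ls Ze^{-\sigma t}$.

\emph{3) The strong norm.} On an interval $I=[s,s+1]\subset[0,T]$ we use the Gagliardo--Nirenberg inequality $\|g'\|_{L^4(I)}^2\ls\|g\|_{L^\infty(I)}\|g\|_{\cH^2(I)}$. We apply it to $g=w(\cdot,x)$ and $g=v'(\cdot,x)$, square, and integrate in $x$. This gives
\[
\|w'\|_{L^4(I\times\Omega)}\ls Ze^{-\sigma s/2},\qquad\|M''\|_{L^4(I\times\Omega)}\ls Re^{-\sigma s/2}.
\]
Now apply \eqref{en} to difference quotients of $w'$ and pass to the limit. Since $\|w''(0)\|_2\ls\delta$, we find
\[
\|w''(t)\|_2\ls\delta+\int_0^T\|3M'w''+3M''w'+M'''w\|_2\,ds\ls\delta+RZ .
\]

\emph{4) The weak norm.} As $M_0^{-1}Mw\in X$, we have $\|w-Pw\|_2\ls R\|w\|_2$, and so $\|w\|_2\ls\|Pw\|_2$. Further,
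\[
(Pw)'=APw-PM_0^{-1}\big((M-M_0)w'+M'w\big),
\]
and the last term is $O(RZe^{-2\gamma t})$ in $L^2$. Duhamel's formula and Proposition~\ref{lin} yield $e^{2\gamma t}\|w\|_2\ls\delta+RZ$. Together with Step 3), this shows that $Z\ls\delta$ uniformly in $T$, if $R_0$ is small.

\emph{5) Conclusion.} The limit $u_\infty$ exists in $L^2$, and $Lu_\infty=0$ since $L$ is closed. The function $u-u_\infty=-\int_t^\infty w$ equals $S\big(Mw,-\int_t^\infty(M-M_0)w\big)$. By \eqref{A} and \eqref{alg}, its norm in $\cA$ is $O(\delta e^{-\gamma t})$. At $t=0$ this and \eqref{data} bound $u_\infty$. The other estimates were obtained above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ near $t=0$ and $\chi=1$ for $t\ge1$. Let
\[
\mathcal B=\{v:\ v(0)=u_0,\ \partial_tv(0)=u_1,\ \tn v\le C_1\delta\},\qquad d(v,\tilde v)=\sup\nolimits_t\|v(t)-\tilde v(t)\|_2 .
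\]
This metric space is complete by lower semicontinuity. It contains $(1-\chi)(u_0+tu_1)$ if $C_1$ is large. For $v$ as in Proposition~\ref{apriori} we define $\mathcal Tv=u-\chi u_\infty$, and we fix $C_1$ so large that always $\mathcal Tv\in\mathcal B$. For two such functions,
\begin{equation}\label{diff}
M(v)\partial_t(u-\tilde u)=L(u-\tilde u)-(M(v)-M(\tilde v))\partial_t\tilde u .
\end{equation}
Since $\int_0^\infty\|\partial_t\tilde u\|_\infty\,dt\ls\delta$, estimate \eqref{en} gives
\begin{equation}\label{contr}
d(\mathcal Tv,\mathcal T\tilde v)\le2d(u,\tilde u)\ls\delta\,d(v,\tilde v).
\end{equation}

A general $v\in\mathcal B$ is regularized in time. Extend it by $v(-t)=v(t)-2tu_1$, take even mollifiers $\rho_n$, and set
\[
v_n=\rho_n*v+(1-\chi)\big(u_0-(\rho_n*v)(0)\big).
\]
Then $v_n(0)=u_0$, $\partial_tv_n(0)=u_1$, $\tn{v_n}\ls\delta$, and $d(v_n,v)\to0$. For small $\delta$, Proposition~\ref{apriori} applies to $v_n$. By \eqref{contr} and interpolation, the corresponding solutions and their first two time derivatives converge uniformly in $L^2$. The limit solves \eqref{linv} and obeys the same bounds. Thus $\mathcal T$ extends to a contraction of $\mathcal B$.

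Its fixed point $v=u-\chi u_\infty$ satisfies $\partial_t\cD(v)=Lu-\chi'M(v)u_\infty$. We take the divergence and integrate over $\R_+$. Since $\div\cD(u_0)=0$ and $v(t)\to0$, we obtain
\[
\div(\overline Mu_\infty)=0,\qquad \overline M=\int_0^\infty\chi'M(v)\,dt .
\]
Here $\|\overline M-M_0\|_\cA\ls\delta$ and $Lu_\infty=0$, so that $u_\infty=0$ by \eqref{pert}. Hence $u=v$ solves \eqref{max}. The asserted bounds follow from $\tn u\ls\delta$ and $Lu=M(u)\partial_tu$.

If $\tilde u$ is another solution, then \eqref{diff} holds with $v=u$ and $\tilde v=\tilde u$. Estimate \eqref{en} and Gronwall's lemma give uniqueness and the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $B$ be a small ball centered on the edge in which $\Omega$ is a wedge. Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$, and fix $a\in\Omega\cap\frac12B$. In cylindrical coordinates $(r,\theta)$ about the edge, the boundary Harnack principle \cite{JK} shows that
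\[
C^{-1}G(a,z)\,r^{\pi/\omega}\sin(\pi\theta/\omega)\le G(\cdot,z)\le C\,G(a,z)\,r^{\pi/\omega}\sin(\pi\theta/\omega)\qquad\text{in }\Omega\cap\tfrac12B,
\]
uniformly in $z\in\Omega\setminus\overline B$. Fix such a point $z_1$, and choose another one, $z_2$, so close to $\Gamma$ that $C^2G(a,z_2)<G(a,z_1)$. Let $g_i$ be smooth radial functions of unit mass, supported very close to $z_i$. Let $\ph\in\cH_0^1$ solve $-\Delta\ph=g_1-g_2$. In $B$ it equals $G(\cdot,z_1)-G(\cdot,z_2)$, so $\ph\ge cr^{\pi/\omega}$ on the bisector. Thus $\nabla\ph\notin L^\infty$.

Since $g_1-g_2$ has mean zero, it equals $\div Y$ for some $Y\in C_c^\infty(\Omega)$. For small $s>0$, the equation $\cD(u_0)=(0,s\curl Y)$ defines admissible data in $C_c^\infty$ of size $O(s)$. Suppose that the conclusion of Theorem~\ref{main} holds. Then $U=s^{-1}\int_0^\infty u\,dt$ is bounded in $L^\infty$ uniformly in $s$, and $LU=L(Y,0)$. By Lemma~\ref{diss}, the electric part of $U$ is $Y+\nabla\ph_s$ with $\ph_s\in\cH^1_0$. Moreover,
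\[
\div\Big(U+s^{-1}\int_0^\infty N(u)\,dt\Big)=0,
\]
where the second term is $O(s)$ in $L^\infty$. Hence $\ph_s\to\ph$ in $\cH^1_0$ as $s\to0$. It follows that $\nabla\ph\in L^\infty$, a contradiction.
\end{proof}

\section{Auxiliary Results}\label{s5}

\subsection{Gradient bounds on convex surfaces}
In this and the next subsection, $h\colon\R^2\to\R$ is convex and $\Lambda$-Lipschitz, $h(0)=0$, and $\alpha\in(0,1)$. Constants depend only on $\Lambda$ and $\alpha$. Let $D_j$ be the open disc of radius $r_j$ about $0$, and put
\[
a_h=\sqrt{1+|\nabla h|^2}\,(I+\nabla h\otimes\nabla h)^{-1},\qquad\kappa_j=|\partial h(D_j)|\le\pi\Lambda^2,
\]
where $\partial h$ is the subdifferential. Thus $\kappa_j$ is the Monge--Amp\`ere measure of $D_j$, and it is nonincreasing in $j$. We call $U\in\cH^1$ \emph{$h$-harmonic} if $\div(a_h\nabla U)=0$, that is, if $U$ is harmonic on the graph of $h$. To \emph{rescale} $D_j$ to $D_0$ means to replace $h$ and $U$ by $r_j^{-1}h(r_j\,\cdot)$ and $r_j^{-1}U(r_j\,\cdot)$. We consider functions $\phi\in\cH^1(D_0)$ with
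\begin{equation}\label{surf}
\div(a_h\nabla\phi+G)=0\ \text{ in }D_0,\qquad\fint_{D_0}|\nabla\phi|^2\le1,\qquad\fint_{D_j}|G|^2\le r_j^{2\alpha}\quad(j\ge0),
\end{equation}
and we write $g_j=(\fint_{D_j}|\nabla\phi|^2)^{1/2}$.

\begin{lem}\label{grad}
Under \eqref{surf} we have $\sup_jg_j+\sum_j\kappa_jg_j\ls1$. Moreover, every $h$-harmonic function $U$ in $D_1$ satisfies $\|U\|_{W^{1,\infty}(D_2)}\ls\|U\|_{L^1(D_1)}$.
\end{lem}

\begin{proof}
1) Let $U$ be $h$-harmonic in $D_0$. We claim that
\begin{equation}\label{damp}
\|\nabla U\|_{L^\infty(D_j)}\ls\exp\Big(-c\sum_{l=0}^j\kappa_l\Big)\|\nabla U\|_{L^2(D_0)}\qquad(j\ge1).
\end{equation}
Suppose first that $h$ is smooth. Let $\mathsf K\ge0$ be the Gauss curvature of the graph, $\Delta_h$ its Laplacian, and $f$ the length of the intrinsic gradient of $U$. By Bochner's formula $f^2$ is a subsolution, so that $\sup_{D_1}f\ls\|\nabla U\|_{L^2(D_0)}$ by Moser's estimate. In two dimensions one also has $\Delta_h\log f=\mathsf K$ where $f>0$. Let $-\Delta_hV=\mathsf K$ in $D_1$ and $V=0$ on $\partial D_1$. Then $\log(fe^V)$ is $h$-harmonic where $f>0$, and the maximum principle gives $fe^V\le\sup_{D_1}f$.

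The Green function of $-\div a_h\nabla$ in $D_1$ is at least $c\log(1/|y-z|)$ for $y,z\in D_3$, see \cite{LSW}. The curvature measure is $(1+|\nabla h|^2)^{-3/2}\det\nabla^2h\,dz$. If $y\in D_j$ and $z\in D_l$ with $3\le l\le j$, then $|y-z|\le2r_l$. Consequently $V\ge c\sum_{l=3}^j\kappa_l$ on $D_j$, and \eqref{damp} follows.

For general $h$, mollify $h$ and keep the boundary values of $U$. The solutions converge in $\cH^1(D_0)$. The Monge--Amp\`ere measures converge weakly \cite[Chapter~1]{Gu}, so $\kappa_l$ is at most the lower limit of its approximations. Thus \eqref{damp} persists. Applied on small discs and combined with Caccioppoli's and Moser's estimates, it gives the second assertion.

2) Let $U_i$ be $h$-harmonic in $D_i$ with $\phi-U_i\in\cH_0^1(D_i)$. Then $\fint_{D_i}|\nabla(\phi-U_i)|^2\ls r_i^{2\alpha}$. On $D_j$ we write
\[
\phi=U_0+\sum_{i=1}^j(U_i-U_{i-1})+(\phi-U_j).
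\]
The rescaled estimate \eqref{damp} gives
\[
g_j\ls\sum_{i=0}^jr_i^\alpha\exp\Big(-c\sum_{l=i}^j\kappa_l\Big).
\]
The first assertion follows, since $\sum_{j\ge i}\kappa_j\exp(-c\sum_{l=i}^j\kappa_l)\le1/c$.
\end{proof}

\begin{lem}\label{dual}
Let $G\in L^2$ vanish outside $D_1$, and let $\rho\in\cH_0^1(D_0)$ solve $\div(a_h\nabla\rho+G)=0$. Then the extension of $\rho$ by zero satisfies $\|\rho\|_{W^{1/4,4/3}(\R^2)}\ls\|G\|_{L^1}$.
\end{lem}

\begin{proof}
For $Q\in C^{1/8}(\overline{D_0})$, let $\zeta\in\cH_0^1(D_0)$ solve $\div(a_h\nabla\zeta+Q)=0$. We apply Lemma~\ref{grad} about each $y\in D_1$ with the datum $Q-Q(y)$. It gives $\|\nabla\zeta\|_{L^\infty(D_1)}\ls\|Q\|_{C^{1/8}}$. Hence
\[
\Big|\int Q\cdot\nabla\rho\Big|=\Big|\int G\cdot\nabla\zeta\Big|\ls\|G\|_{L^1}\|Q\|_{C^{1/8}} .
\]
Let $f$ be supported in $\{|y|\le2\}$ with $\|f\|_{L^4}\le1$, and let $Q_0$ be the gradient of its Newton potential. Then $\div Q_0=f$, and $Q_0$ is locally bounded in $C^{1/2}$. We take first $Q=Q_0$ and then $Q=Q_0(\cdot-z)-Q_0$ with $|z|\le1$. In the second case $\|Q\|_{C^{1/8}}\ls|z|^{3/8}$. We obtain
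\[
\|\rho\|_{L^{4/3}}\ls\|G\|_{L^1},\qquad\|\rho(\cdot+z)-\rho\|_{L^{4/3}}\ls|z|^{3/8}\|G\|_{L^1}.
\]
This suffices, as $3/8>1/4$.
\end{proof}

\subsection{Approximation by wedges}
A \emph{wedge} is a function $W(y)=s\cdot y+|t\cdot y|$ with $s,t\in\R^2$ and $|s|,|t|\le2\Lambda$. Put $\nu(\xi)=(\xi,-1)/\sqrt{1+|\xi|^2}$. The \emph{bisector} $n(s,t)$ of $W$ is the unit vector in the direction of $\nu(s+t)+\nu(s-t)$. It is smooth in $(s,t)$ and even in $t$.

\begin{lem}\label{geo}
There are wedges $W_j(y)=s_j\cdot y+|t_j\cdot y|$ with bisectors $n_j$, and numbers $e_j=\kappa_j+b_j$ with $b_j\ge0$ and $\sum_jb_j\ls1$, such that
\begin{align}
r_j^{-1}\sup_{D_j}|h-W_j|+\fint_{D_j}|\nabla h-\nabla W_j|&\ls e_j^{1/2},\label{g1}\\
\fint_{D_j}(|\nabla h-s_j|+|t_j|)\,|\nabla h-\nabla W_j|+|n_j-n_{j+1}|&\ls e_j.\label{g2}
\end{align}
\end{lem}

\begin{proof}
Let $P_j$ be the closed convex hull of $\partial h(D_j)$, with area $A_j$ and diameter $\theta_j$. These sets decrease in $j$.

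\emph{1) We show that $\sum_j(A_j-8\kappa_j)_+\ls1$.} For $A_j>0$, let $k_j$ be the least integer with $2^{-k_j}<A_j/(16\pi\Lambda^2)$, and put $i=j+k_j$. Suppose that $A_i\ge A_j/2$. The area of a convex planar set is at most its perimeter times its inradius. So $P_i$ contains a disc of radius $\varrho=A_j/(4\pi\Lambda)$, say with center $\xi_0$. The inequality
\[
h(y)\ge\xi\cdot y-2\Lambda r_i
\]
holds for $\xi\in\partial h(D_i)$, and hence for all $\xi\in P_i$. If $\xi\in\frac12(\xi_0+P_i)$, then $P_i$ contains the disc of radius $\varrho/2$ about $\xi$. Therefore
\[
h(y)-\xi\cdot y\ge\varrho r_j/2-2\Lambda r_i>0=h(0)\qquad\text{on }\partial D_j .
\]
The function $h(y)-\xi\cdot y$ thus has a minimum in $D_j$, which means that $\xi\in\partial h(D_j)$. We conclude that $\kappa_j\ge A_i/4\ge A_j/8$.

It remains to sum $A_j$ over the indices with $A_{j+k_j}<A_j/2$. For $l\ge0$, the indices with $2^{-l-1}<A_j/(\pi\Lambda^2)\le2^{-l}$ form an interval, on which $k_j\le l+6$. Only its last $l+6$ elements can be of this kind. Their total contribution is at most $\pi\Lambda^2\sum_l(l+6)2^{-l}$.

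\emph{2) Choice of the wedges.} Let $\bar\xi_j\pm t_j$ be the endpoints of a diameter of $P_j$. Then $P_j$ lies in the rectangle with this axis and half-width $w_j=2A_j/\theta_j\ls\theta_j$. (If $\theta_j=0$, we put $w_j=0$; then $h$ is linear on $D_j$ and \eqref{close} below is trivial.) Let $\sigma_j$ be the support function of $P_j$, and let
\[
s_j=\frac1\pi\int_{S^1}\sigma_j(y)\,y\,dy
\]
be its Steiner point. Comparing $\sigma_j$ with the support function of the diameter, we see that $|s_j-\bar\xi_j|\le2w_j$. Since $\sigma_j$ decreases in $j$, we have $\sum_j|s_j-s_{j+1}|\ls1$. Put
\[
d_j=\sum_{i>j}2^{j-i}(\theta_j-\theta_i),\qquad\beta_j=w_j+d_j\ls\theta_j .
\]
Then $\sum_jd_j\le\theta_0\sum_ll2^{-l}\ls1$.

\emph{3) We show that}
\begin{equation}\label{close}
r_j^{-1}\sup_{D_j}|h-W_j|+\fint_{D_j}|\nabla h-\nabla W_j|\ls\beta_j .
\end{equation}
For this purpose we may replace $s_j$ by $\bar\xi_j$, subtract $\bar\xi_j\cdot y$ from both functions, and rotate. Then $P_j\subset[-\theta_j/2,\theta_j/2]\times[-w_j,w_j]$ and $W_j=\theta_j|y_1|/2$.

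Let $i\ge j+2$. The projection of $P_i$ to the first axis has length at least $\theta_i-2w_j$. Hence
\[
\sup\{\xi_1:\xi\in\partial h(D_i)\}\ge\theta_j/2-(\theta_j-\theta_i)-2w_j .
\]
Take $2r_i<\tau<4r_i$, $\zeta\in\partial h(\tau,0)$, $z\in D_i$ and $\xi\in\partial h(z)$. Monotonicity of $\partial h$ gives $(\zeta_1-\xi_1)(\tau-z_1)\ge-2w_jr_i$, and so $\zeta_1\ge\xi_1-2w_j$. Thus
\[
0\le\theta_j/2-\zeta_1\le\theta_j-\theta_i+4w_j .
\]
We integrate in $\tau$, argue in the same way for $\tau<0$, and use $|\partial_2h|\le w_j$. This yields $|h-W_j|\ls r_j\beta_j$ on $D_j$. Finally, $\partial_1(W_j-h)$ has the sign of $y_1$. Its $L^1$-norm on each horizontal chord is therefore at most $4\sup_{D_j}|h-W_j|$, and \eqref{close} follows.

\emph{4) Conclusion.} Let $b_j=b_j'+b_{j+1}'$, where
\[
b_j'=(A_j-8\kappa_j)_++d_j+(\theta_j-\theta_{j+1})+|s_j-s_{j+1}| .
\]
These numbers are summable. Since $\theta_j\beta_j=2A_j+\theta_jd_j$ and $\kappa_{j+1}\le\kappa_j$, we have
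\[
\beta_j^2\ls\theta_j(\beta_j+\beta_{j+1})\ls e_j .
\]
Also $|\nabla h-s_j|+|t_j|\ls\theta_j$ on $D_j$. So \eqref{close} implies \eqref{g1} and the bound for the integral in \eqref{g2}.

Taking even parts in \eqref{close}, we get $\big||t_j\cdot y|-|t_{j+1}\cdot y|\big|\ls\beta_j+\beta_{j+1}$ for $|y|=1$. We choose $y$ parallel and orthogonal to $t_j$ and infer that $\min_\pm|t_j\pm t_{j+1}|\ls\beta_j+\beta_{j+1}$. As $n(s,t)$ is even in $t$, we have $|\partial_tn|\ls|t|$. Hence
\[
|n_j-n_{j+1}|\ls|s_j-s_{j+1}|+\theta_j(\beta_j+\beta_{j+1})\ls e_j. \qedhere
\]
\end{proof}

For $v\in\R^3$, let $\ell_v(y)=v\cdot(y,h(y))$ be the restriction of a linear function to the graph. The product structure of the error in part (a) below is what allows us to use \eqref{g2}.

\begin{lem}\label{wedge}
Let $W(y)=s\cdot y+|t\cdot y|$ be a wedge with bisector $n$, and let $\beta=\sup_{D_0}|h-W|+\fint_{D_0}|\nabla h-\nabla W|$.
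\begin{enumerate}
\item[(a)] If $v\perp n$, then $\div(a_h\nabla\ell_v)=\div G_v$ with $|G_v|\ls|v|\,(|\nabla h-s|+|t|)\,|\nabla h-\nabla W|$.
\item[(b)] If $\beta$ is small, then $|v|\ls\inf_c\|\ell_v-c\|_{L^1(D_0)}$ for all $v\perp n$.
\item[(c)] There is $C_0$ such that the following holds for every $k\ge3$, if $\beta$ is small in terms of $k$. For each $h$-harmonic $U$ in $D_1$ there are $v\perp n$ and $c\in\R$ with
\[
|v|+4^k\sup\nolimits_{D_k}|U-\ell_v-c|\le C_0\|U\|_{L^1(D_1)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\nu^\pm=\nu(s\pm t)=n\cos\psi\pm\mathsf e\sin\psi$ with a unit vector $\mathsf e\perp n$, and put $\mathsf f=n\times\mathsf e$. Then $|\psi|\ls|t|$ and $\cos\psi\ge c>0$.

(a) For $v=v_1\mathsf f+v_2\mathsf e$ and unit vectors $\nu$, define
\[
v^\dagger=v_2\cos\psi\;\mathsf f-\frac{v_1}{\cos\psi}\,\mathsf e,\qquad Z(\nu)=v-(v\cdot\nu)\nu-v^\dagger\times\nu .
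\]
We have $\mathsf e\times\nu^\pm=-\mathsf f\cos\psi$ and $\mathsf f\times\nu^\pm=\mathsf e\cos\psi\mp n\sin\psi$, whence $Z(\nu^\pm)=0$. Since $v\perp n$, we can also write
\[
Z(\nu)=\tfrac12|\nu-n|^2v-\big(v\cdot(\nu-n)\big)(\nu-n)+(n\times v-v^\dagger)\times\nu ,
\]
where $|n\times v-v^\dagger|\ls\psi^2|v|$. Subtracting $Z(\nu^\pm)$ gives
\[
|Z(\nu)|\ls|v|\,(|\nu-n|+|\psi|)\,|\nu-\nu^\pm|\qquad\text{for both signs.}
\]
Now let $\nu=\nu(\nabla h)$. Then $v-(v\cdot\nu)\nu$ is the surface gradient of $\ell_v$, while $v^\dagger\times\nu$ has zero surface divergence by Stokes' theorem. So $G_v$ can be taken to be $Z(\nu(\nabla h))$, expressed in graph coordinates and multiplied by the area element.

(b) If $h=W$, then $\ell_v$ is linear on a half-disc, and its surface gradient there has length at least $|v|\cos\psi$. Passing from $W$ to $h$ changes $\ell_v$ by at most $\beta|v|$.

(c) Let $\|U\|_{L^1(D_1)}=1$. By Lemma~\ref{grad}, $U$ is bounded in $W^{1,\infty}(D_2)$. The linear map $x\mapsto(\mathsf f\cdot x,\ \mathsf e\cdot x/\cos\psi)$ unfolds the graph of $W$ isometrically onto the plane. So, by Taylor's formula in these coordinates, every $W$-harmonic function on $D_2$ with the above bound satisfies
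\[
|U(y)-U(0)-v\cdot(y,W(y))|\le C|y|^2
\]
for some $v\perp n$ with $|v|\le C$. Put $C_0=2C+1$. Suppose that the claim fails for some $k$ along sequences $h_l,W_l,U_l$ with $\beta_l\to0$. For a subsequence, $W_l$ tends to a wedge $W$, $\nabla h_l\to\nabla W$ almost everywhere in $D_0$, and $U_l$ converges uniformly and weakly in $\cH^1(D_2)$. The limit is $W$-harmonic. Projecting its vector $v$ onto the planes $n_l^\perp$, we reach a contradiction.
\end{proof}

The next proposition is the core of the paper. It approximates a solution on the surface by affine functions of $\R^3$, with summable errors and with slopes of bounded variation.

\begin{prop}\label{core}
Under \eqref{surf} there are $v_j\in\R^3$ and $c_j\in\R$ such that the functions $\rho_j=r_j^{-1}(\phi-\ell_{v_j}-c_j)(r_j\,\cdot)$ satisfy
\[
|v_0|+\sum_{j\ge0}\big(|v_j-v_{j+1}|+\|\rho_j\|_{W^{1/4,4/3}(D_2)}\big)\ls1 .
\]
\end{prop}

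\begin{proof}
Since $\kappa_j$ is nonincreasing, Lemmas~\ref{grad} and \ref{geo} give
\begin{equation}\label{sum}
\sum\nolimits_je_{j+l}\,g_j\ls1\qquad\text{for each }l\ge0 .
\end{equation}
An integer $k\ge3$ will be fixed below. Call $j$ \emph{good} if $e_j\le e_*$. Here $e_*>0$ is so small that, by \eqref{g1}, parts (b) and (c) of Lemma~\ref{wedge} apply to $W_j$ after rescaling. Put $X_j=\|\rho_j\|_{L^1(D_0)}$. For good $j$, we choose $v_j\perp n_j$ and $c_j$ so as to minimize $X_j$. Otherwise we take $v_j=0$ and $c_j=\fint_{D_j}\phi$. Poincar\'e's inequality and (b) show that
\[
X_j+|v_j|\ls g_j .
\]

Rescale $D_j$ to $D_0$. By (a) and \eqref{g2}, we have $\div(a_h\nabla\rho_j+G_j)=0$ with
\[
\|G_j\|_{L^1(D_0)}\ls f_j:=r_j^\alpha+e_jg_j .
\]
Let $\rho'$ be the solution from Lemma~\ref{dual} for the datum $1_{D_1}G_j$. Then $\rho''=\rho_j-\rho'$ is $h$-harmonic in $D_1$, and
\[
\|\rho'\|_{W^{1/4,4/3}}\ls f_j,\qquad\|\rho''\|_{L^1(D_1)}\ls X_j+f_j .
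\]
Lemma~\ref{grad} thus yields
\begin{equation}\label{up}
\|\rho_j\|_{W^{1/4,4/3}(D_2)}\ls X_j+f_j .
\end{equation}
So far the constants do not depend on $k$.

Let $j$ and $j+k$ be good. Part (c), applied to $\rho''$, provides $v\perp n_j$ and $c$ with $|v|\ls X_j+f_j$ and
\[
r_k^{-1}\fint_{D_k}|\rho_j-\ell_v-c|\ls2^{-k}X_j+8^kf_j .
\]
The projection of $v_j+v$ onto $n_{j+k}^\perp$ competes in the definition of $X_{j+k}$. It differs from $v_j+v$ by at most $C(g_j+r_j^\alpha)|n_j-n_{j+k}|$. We now fix $k$ large and use \eqref{g2} to obtain
\begin{equation}\label{rec}
X_{j+k}\le\tfrac12X_j+C\Big(r_j^\alpha+g_j\sum_{l=0}^ke_{j+l}\Big).
\end{equation}
If $j$ or $j+k$ is not good, then \eqref{rec} holds as well, because $X_{j+k}\ls g_j$ and the sum exceeds $e_*$. From \eqref{rec} and \eqref{sum} we get $\sum_jX_j\ls1$. Hence the norms in \eqref{up} are summable.

Finally, let $j$ and $j+1$ be good. We project $v_j-v_{j+1}$ onto $n_{j+1}^\perp$ and apply (b) on $D_{j+1}$. This gives
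\[
|v_j-v_{j+1}|\ls X_j+X_{j+1}+(e_j+e_{j+1})g_j .
\]
In the other cases the same bound follows from $|v_j|+|v_{j+1}|\ls g_j$. It remains to sum over $j$.
\end{proof}

\subsection{The Dirichlet problem in convex sets}
We use the following theorem of Fromm \cite{Fr}, after a linear change of variables. Let $O\subset\R^3$ be a bounded convex domain and $a$ a constant positive definite symmetric matrix. For $G\in L^{4/3}(O)$, the equation $\div(a\nabla Z+G)=0$ has a unique solution $Z\in W^{1,4/3}_0(O)$, and
\begin{equation}\label{fromm}
\|\nabla Z\|_{L^{4/3}(O)}\le C\|G\|_{L^{4/3}(O)} .
\end{equation}
The constant is controlled by the ellipticity of $a$ and the ratio of diameter to inradius of $O$.

Let $K\subset\R^3$ be open and convex with $0\in\partial K$, and let $B_j=B(0,r_j)$. We write $\langle f\rangle_j$ and $\osc_jf$ for $\langle f\rangle_{0,r_j}$ and $\osc(f;0,r_j)$, with $K$ in place of $\Omega$. Step 2) of the next proof is a version of the decay estimate in \cite{AN}.

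\begin{lem}\label{dir}
Let $U\in W^{1,4/3}(K\cap B_0)$ solve $\div(a\nabla U)=0$ and vanish on $\partial K\cap B_0$. Then $\sum_{j\ge0}\osc_j\nabla U\ls\langle\nabla U\rangle_0$.
\end{lem}

\begin{proof}
\emph{1) Reduction.} A linear change of variables preserves convexity and distorts balls by a bounded factor. So we may assume that $a=I$, $K\subset\{y_3>0\}$ and $\langle\nabla U\rangle_0=1$. For $\zeta\in C_c^\infty(B_0)$ we have $\Delta(\zeta U)\in L^{4/3}\subset\cH^{-1}$ in $K\cap B_0$. The uniqueness in \eqref{fromm} then shows that $\zeta U\in\cH_0^1(K\cap B_0)$. Extended by zero, $U$ is continuous in $B_0$ and $|U|$ is subharmonic. By Poincar\'e's inequality, $|U|\ls1$ on $B(0,3/4)$. Let $B_j^+=B_j\cap\{y_3>0\}$ and
\[
m_j=\sup_{B_j^+}\frac{|U|}{y_3},\qquad\tau_j=r_j^{-1}\max\{y_3:y\in\overline{B_j}\setminus K\}\in[0,1] .
\]
Comparison with a harmonic function in the half-ball gives $m_1\ls1$.

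\emph{2) Decay.} We claim that $m_{j+2}\le(1-c\tau_{j+2})m_j$ for $j\ge1$. Rescale $B_j$ to $B_0$. The function $w=m_jy_3-|U|$ is nonnegative and superharmonic in $B_0^+$. Choose $y^0\in\overline{B_2}\setminus K$ with $y^0_3=\tau_{j+2}/4$. By convexity, a horizontal half-plane with $y^0$ on its edge misses $K$. It contains a disc of radius $1/8$ with a center $z$ satisfying $|z|\le3/8$. On this disc $w=m_j\tau_{j+2}/4$.

Comparison in the half-ball above the disc yields $w\ge cm_j\tau_{j+2}$ on $B(z',1/32)$, where $z'=z+(0,0,1/16)$. Comparison with the Green function of $B_0^+$ with pole $z'$ then gives $w\ge cm_j\tau_{j+2}\,y_3$ in $B_2^+$. This is the claim. Summing it over $j$, we find that
\[
\sum\nolimits_{j\ge1}\tau_jm_j\ls1 .
\]

\emph{3) Approximation.} Let $X_j=\min_{b\in\R}r_j^{-1}\sup_{B_j^+}|U-by_3|\le m_j$. A minimizer satisfies $|b|\le2m_j$. Rescale again, and let $V$ be harmonic in $B_0^+$ with the boundary values of $U$. Then $|V|\le m_jy_3$. So $|U-V|\le\tau_jm_j$ outside $K$, and hence in all of $B_0^+$ by the maximum principle. Odd reflection of $V-by_3$ and Taylor's formula give
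\[
X_{j+k}\le C2^{-k}X_j+2^k\tau_jm_j .
\]
Taking $k$ large, we obtain $\sum_{j\ge1}X_j\ls1$.

It remains to show that $\osc_{j+2}\nabla U\ls X_j+\tau_jm_j$. If $\tau_j\ge1/4$, this is Caccioppoli's inequality for $U$. Otherwise the rescaled set $K$ is given in $B(0,3/4)$ by $y_3>h(y')$, where $h$ is convex and $0\le h\le\tau_j$ for $|y'|<3/4$. Thus $|\nabla h|\le4\tau_j$ for $|y'|<1/2$. The function $U-b(y_3-h)$ vanishes on $\partial K$, is bounded by $X_j+|b|\tau_j$, and has the Laplacian $b\div\nabla h$. Caccioppoli's inequality for this function gives the desired bound.
\end{proof}

\section{Regularity of Stationary Fields: Proof of Theorem \ref{reg}}\label{s6}

\begin{proof}
We construct the solution from scalar potentials in Step 1) and freeze the coefficients at a boundary point in Step 2). Step 3) combines Proposition~\ref{core} with Lemma~\ref{dir}, and Step 4) treats interior points.

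\emph{1) Existence, uniqueness and \eqref{Lp}.} If $f=F=0$, then $u\in\ker L$ is orthogonal to $\ker L$ for the scalar product $(M_0\,\cdot,\cdot)$, by Lemma~\ref{diss}. So $u=0$.

Write $f=(f_1,f_2)$ and $F=(F_1,F_2)$. Since $\Omega$ is star-shaped with respect to a ball, the regularized Poincar\'e operator of \cite{CM} is a right inverse of $\curl$ on divergence free fields, and it maps $L^r$ to $W^{1,r}$ for $1<r<\infty$. It provides $\tilde E$ and $\tilde H$ with $\curl\tilde H=f_1$ and $\curl\tilde E=-f_2$. Their traces are bounded in $L^4(\Gamma)$ by $C\|f\|_2$. We seek
\[
E=\tilde E+\nabla\ph,\qquad H=\tilde H+\nabla\psi .
\]
Let $\ph|_\Gamma\in\cH^1(\Gamma)$ be the solution with mean zero of
\begin{equation}\label{LB}
\int_\Gamma T\cdot\nabla_\Gamma\zeta=0\quad\text{for all }\zeta\in\cH^1(\Gamma),\qquad T=\lambda(\tilde E_\tau+\nabla_\Gamma\ph)-\tilde H\times\nu .
\end{equation}
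As $\Gamma$ is a bi-Lipschitz sphere, the divergence free field $T$ equals $\nabla_\Gamma\psi\times\nu$ for some $\psi|_\Gamma\in\cH^1(\Gamma)$ with mean zero. This is the boundary condition. Meyers' higher integrability theorem \cite{Me}, applied in charts, gives $s\in(2,3)$ with
\[
\|\ph\|_{W^{1,s}(\Gamma)}+\|\psi\|_{W^{1,s}(\Gamma)}\ls\|f\|_2 .
\]
For $3<p<3s/2$ we have $W^{1,s}(\Gamma)\subset W^{1-1/p,p}(\Gamma)$, which is the trace space of $W^{1,p}(\Omega)$. We extend $\ph$ and $\psi$ to $\Omega$ by solving the Dirichlet problems
\[
\div(\ep_0\nabla\ph+\ep_0\tilde E+F_1)=0,\qquad\div(\mu_0\nabla\psi+\mu_0\tilde H+F_2)=0 .
\]
In a three-dimensional Lipschitz domain, the Dirichlet problem with symmetric continuous coefficients obeys the $W^{1,r}$-estimate for $2\le r<p_0$, with some $p_0>3$, see \cite{Sh}. We fix $3<q<p<\min\{p_0,3s/2\}$. Since $\cH^1\subset L^p$, estimate \eqref{Lp} follows.

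\emph{2) Freezing the coefficients.} Let $\|f\|_q+\|F\|_\cA=1$ and $\alpha=\min\{1-3/q,\,1-2/s\}$. Then
\begin{equation}\label{pre}
\|\tilde E\|_{C^\alpha}+\|\tilde H\|_{C^\alpha}+\|\nabla\ph\|_q+\|\nabla_\Gamma\ph\|_{L^s(\Gamma)}\ls1 .
\end{equation}
It suffices to prove that $[\nabla\ph]_x\ls1$ for all $x\in\overline\Omega$. Indeed, the boundary condition can be written as $-E\times\nu=\lambda^{-1}H_\tau$, so the same argument applies to $\psi$.

Let $x\in\Gamma$ be the origin of the coordinates in (H1). The shear $\Psi(y)=(y',y_3+\Lambda_0|y'|^2)$ preserves volume and satisfies $\Psi'(y)=I+O(|y|)$. Near $0$ it maps $\Omega$ onto the convex set $K=\{z_3>h(z')\}$. Define
\[
\Phi(\Psi(y))=\ph(y)+\tilde E(0)\cdot y,\qquad\phi(z')=\Phi(z',h(z')) .
\]
After a dilation by a factor independent of $x$, these functions are defined on $K\cap B_0$ and on $D_0$.

In \eqref{LB} we may replace $\tilde H$ by $\tilde H-\tilde H(0)$, by Stokes' theorem. We write the result in graph coordinates and divide by $\lambda(0)$. It becomes
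\[
\div(a_h\nabla\phi+G)=0,\qquad|G|\ls|z'|^\alpha+|z'|\,|\nabla\phi| .
\]
By \eqref{pre} and H\"older's inequality, a fixed multiple of $\phi$ satisfies \eqref{surf}. Similarly, with $a=\ep_0(0)$, we have in $K\cap B_0$
\[
\div(a\nabla\Phi+\hat F)=0,\qquad|\hat F-F_1\circ\Psi^{-1}|\ls|z|^\alpha+|z|\,|\nabla\Phi| .
\]
Since $r_j\langle\nabla\Phi\rangle_j\ls r_j^{1-3/q}$ and $\Psi$ is bi-Lipschitz near $0$, we get $\sum_j\osc_j\hat F\ls1$.

\emph{3) Boundary points.} We apply Proposition~\ref{core} and shift its index by two. The space $W^{1/4,4/3}$ is the trace space of $W^{1,4/3}$. So for $i\ge2$ we obtain $v_i$, $c_i$ and functions $R_i\in W^{1,4/3}(K\cap B_i)$ such that
\[
R_i=\Phi-v_i\cdot z-c_i\ \text{ on }\partial K\cap B_i,\qquad|v_2|+\sum_{i\ge2}\big(|v_i-v_{i+1}|+\langle\nabla R_i\rangle_i\big)\ls1 .
\]
The numbers $Y_i=\langle\nabla R_i\rangle_i+\osc_i\hat F$ have a bounded sum. Let $Z_i\in W_0^{1,4/3}(K\cap B_i)$ solve
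\[
\div(a\nabla Z_i+a\nabla R_i+\hat F)=0 .
\]
Constants can be subtracted from $\hat F$ in this equation. Hence $\langle\nabla Z_i\rangle_i\ls Y_i$ by \eqref{fromm}. The function
\[
U_i=\Phi-v_i\cdot z-c_i-R_i-Z_i
\]
solves $\div(a\nabla U_i)=0$ in $K\cap B_i$ and vanishes on $\partial K\cap B_i$. Moreover, $\langle\nabla\Phi-v_i-\nabla U_i\rangle_i\ls Y_i$. Put $V_2=U_2$ and $V_i=U_i-U_{i-1}$ for $i\ge3$. Then $\langle\nabla V_2\rangle_2\ls1$ and
\[
\langle\nabla V_i\rangle_i\ls Y_i+Y_{i-1}+|v_i-v_{i-1}|\qquad(i\ge3).
\]
On $K\cap B_j$ we have $U_j=\sum_{i=2}^jV_i$. Lemma~\ref{dir}, rescaled to $B_i$, now yields
\[
\sum_{j\ge2}\osc_j\nabla\Phi\ls\sum_{j\ge2}Y_j+\sum_{i\ge2}\sum_{j\ge i}\osc_j\nabla V_i\ls1+\sum_{i\ge2}\langle\nabla V_i\rangle_i\ls1 .
\]
Undoing the shear changes the gradient by $O(|z|\,|\nabla\Phi|)$, whose contribution is summable as in Step 2). Thus $[\nabla\ph]_x\ls1$ for all $x\in\Gamma$.

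\emph{4) Interior points.} Let $x\in\Omega$, let $\bar x\in\Gamma$ be a nearest boundary point, and put $d=|x-\bar x|$. For $r\ge d/2$ we have $B(x,r)\subset B(\bar x,3r)$. So Step 3) bounds the part of $[\nabla\ph]_x$ with $r_j\ge d/2$, and it also shows that $\langle\nabla\ph\rangle_{x,d}\ls1$. In $B(x,d)$ we have
\[
\div(\ep_0(x)\nabla\ph+\hat F)=0,\qquad\hat F=F_1+\ep_0\tilde E+(\ep_0-\ep_0(x))\nabla\ph ,
\]
and $[\hat F]_x\ls1$ by \eqref{pre}. We repeat Step 3) on the balls $B(x,2^{-i}d)$ with $v_i=0$, $c_i=0$ and $R_i=0$. Lemma~\ref{dir} is replaced by the interior estimate $\osc_j\nabla V_i\ls2^{i-j}\langle\nabla V_i\rangle_i$. This bounds the remaining part of $[\nabla\ph]_x$ and completes the proof of \eqref{A}.
\end{proof}

\end{document}
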